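\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\biboptions{square}

\begin{document}

\begin{frontmatter}

\title{Quadratic truncated variation of Brownian motion and square variation of random walks -- their exact asymptotics, limit law and applications to martingale inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic truncated variation is obtained from the infinite $2$-variation of a Brownian path by charging $c^2$ for every increment. The problem of estimating it is stated in \cite{L2011}. We prove that on $[0,T]$ it equals $T\kappa(c^{-2})+o(1)$ almost surely as $c\downarrow0$, where $\kappa(x)=2\ln\ln x+3\ln\ln\ln x-\ln\pi$. Its fluctuations are of order $1/\ln(1/c)$ and have a totally skewed $1$-stable limit.

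The same expansion, in $L^1$, and the same limit law hold for the square variation of every centred random walk with a finite moment of order greater than two. Previously only the first term was known. We obtain analogous formulas for the $p$-variation of Brownian motion as $p\downarrow2$, and we show that the almost sure law of Lewko and Lewko needs only finite variance.

As an application we determine, up to an additive $o(1)$, the best constant in L\'epingle's inequality in $L^2$ as $p\downarrow 2$, and the best constant in its counterpart with $p=2$ for martingales with $N$ steps.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $B$ denotes a standard Brownian motion and $W_t=B_t+\mu t$.

The exponent $2$ is critical for the variation of these processes. The quantity
\[
PV_p:=\sup_n\sup_{0\le t_1<\dots<t_n\le1}\sum_{i=1}^{n-1}|B_{t_{i+1}}-B_{t_i}|^p
\]
is almost surely finite for $p>2$, while $PV_2=\infty$ by a theorem of L\'evy (\cite{Levy}). S. J. Taylor (\cite{Taylor}) found the exact correction: the square has to be divided by $2\ln\ln(1/|x|)$ for small $x$.

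The discrete version of the problem concerns a random walk $S_n=\xi_1+\dots+\xi_n$ with i.i.d. steps of mean $0$ and variance $1$, and its \emph{square variation}
\[
V_N:=\max_{0=n_0<n_1<\dots<n_k=N}\sum_{i=1}^k(S_{n_i}-S_{n_{i-1}})^2 .
\]
When the steps have a finite moment of order greater than two, Qian (\cite{Qian}) showed that $V_N$ is of order $N\ln\ln N$ in probability, and A. Lewko and M. Lewko (\cite{LL}) proved that $V_N\sim2N\ln\ln N$ almost surely. Under finite variance alone they obtained this relation in probability, and they left open whether it holds almost surely. To our knowledge, no further term and no limit law for $V_N$ has been found.

In \cite{L2008} \L ochowski introduced truncated variation, in which an increment $x$ is counted as $(|x|-c)_+$, where $x_+=\max\{x,0\}$. This quantity has been studied in detail. For diffusions it obeys a law of large numbers and has Gaussian fluctuations as $c\downarrow0$ (\cite{LM}), and it is closely related to level crossings (see \cite{DLMP}). In \cite[Remark 1]{L2011} \L ochowski recorded a question of A. N. Chuprunov about the critical case, the \emph{quadratic truncated variation}
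\[
QTV_\mu^c[a,b]:=\sup_n\sup_{a\le t_1<\dots<t_n\le b}\sum_{i=1}^{n-1}\left(|W_{t_{i+1}}-W_{t_i}|^2-c^2\right)_+ .
\]

We will describe the size and the limit distribution of all three quantities. Put
\[
\kappa(x):=2\ln\ln x+3\ln\ln\ln x-\ln\pi .
\]
Let $Z$ be the L\'evy process with $\E e^{-sZ_t}=\exp(ts\ln s)$ for $\operatorname{Re}s\ge0$. It is $1$-stable, has only positive jumps, and $Z_1$ has the Landau distribution. We will prove that, if the steps have a finite moment of order greater than two, then
\begin{equation}\label{main}
\frac{V_N}{N}-\kappa(N)\to0\ \text{ in }L^1,\qquad
\frac{\ln N}{2}\left(\frac{V_N}{N}-\frac{\E V_n}{n}\right)\Rightarrow Z_1,
\end{equation}
where $n=\lfloor eN/\ln N\rfloor$ and $\Rightarrow$ denotes convergence in law (Theorem \ref{thRW}). The theorem of Lewko and Lewko is a variational form of the law of the iterated logarithm, and (\ref{main}) is the corresponding form of the Darling--Erd\H os theorem (\cite{DE}). Theorem \ref{thRW} also settles their question on finite variance.

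For the quadratic truncated variation we will show that
\[
QTV_\mu^c[0,T]=T\kappa(c^{-2})+o(1)\quad\text{a.s. and in }L^1\text{ as }c\downarrow0,
\]
and that its fluctuations are again described by $Z$ (Theorem \ref{thQTV}). The same law governs $PV_p$ as $p\downarrow2$ (Theorem \ref{thPV}).

These results have consequences for arbitrary martingales. L\'epingle's inequality (\cite{Lep}) states that for $p>2$ and every square integrable martingale $M_0=0,M_1,\dots,M_N$,
\begin{equation}\label{lep}
\E\Big(\max_{0=n_0<\dots<n_k=N}\sum_{i=1}^k|M_{n_i}-M_{n_{i-1}}|^p\Big)^{2/p}\le\mathcal C_p\,\E M_N^2,
\end{equation}
with $\mathcal C_p$ independent of $N$. The usual proofs give a constant growing like a power of $1/(p-2)$ (see e.g. \cite{ZK}). We will prove that the best constant is
\begin{equation}\label{best}
\mathcal C_p=2\ln\frac1{p-2}+\ln\ln\frac1{p-2}+\ln\frac4\pi+o(1)\quad\text{as }p\downarrow2 .
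\end{equation}
For $p=2$ the best constant depends on $N$ and equals $\kappa(N)+o(1)$ (Theorem \ref{thM}).

The proofs follow a simple picture. Suppose that short increments yield the amount $v$ per unit of time. A long interval $I$ is worth using only if its squared increment exceeds $v|I|$. Such intervals are rare, and their mean gain per unit of time and per unit of logarithmic scale turns out to be
\begin{equation}\label{beta}
\beta(v):=\frac{v^{3/2}e^{-v/2}}{\sqrt{2\pi}} .
\end{equation}
Thus the yield on an interval of length $T$ should satisfy $dv/d\ln T\approx\beta(v)$, which leads to $\kappa$. The gains of single intervals become the jumps of $Z$.

\begin{remark}
Sorting intervals by the size of their standardized increments goes back to \cite{Taylor} and is also used in \cite{LL}. Repeated halving with control of the errors at the cuts is a standard device, used for instance for the range of a random walk in \cite{LG}. The Gaussian tail formula (\ref{CL}) below is known. The main new step is to compare a long increment with the variation that it displaces, so that the threshold $v$ is the unknown mean itself.
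\end{remark}

The paper is arranged as follows. In the second section we set up a framework common to the three problems and estimate what is lost when an interval is cut into pieces. In the third section we derive the equation for the mean and calculate the limit law. The fourth section applies this to $QTV^c_\mu$, $V_N$ and $PV_p$. The last section deals with martingale inequalities.

\section{Estimates of the loss caused by cutting an interval}

We first fix the notation. Intervals are compact subintervals of $[0,\infty)$, and they are \emph{non-overlapping} if their interiors are disjoint. For $I=[s,t]$ we write $|I|=t-s$ and $X(I)=X_t-X_s$. The relation $a\sim b$ means that $a/b\to1$. The letter $C$ denotes a constant which may change from line to line. Probability spaces are complete.

Fix $q\in(1,2]$. A \emph{model} is a pair $(X,\varphi)$, where $X$ is a L\'evy process and $\varphi\ge0$ is a continuous function with $\varphi(0)=0$, such that
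\[
Q(U):=\sup\Big\{\sum_i\varphi(X(I_i)):\ I_1,\dots,I_k\subset U\text{ non-overlapping}\Big\}
\]
belongs to $L^q$ for every interval $U$. We put $Q=0$ on points and on the empty set. The following properties are immediate.
\begin{enumerate}
\item The law of $Q(U)$ depends only on $|U|$, and the values of $Q$ on non-overlapping intervals are independent.
\item Superadditivity: $Q(U)\ge\sum_iQ(U_i)$ for non-overlapping $U_i\subset U$.
\item If $U',U''$ are the halves of $U$, then
\begin{equation}\label{onecut}
0\le D(U):=Q(U)-Q(U')-Q(U'')\le\sup_{I\subset U}\varphi(X(I)).
\end{equation}
\end{enumerate}
For $\ell>0$ define
\begin{gather*}
m(\ell):=\frac{\E Q[0,\ell]}{\ell},\qquad Y(\ell):=\frac{Q[0,\ell]}{\ell}-m(\ell),\\
\rho(\ell):=\inf\frac1\ell\Big\|\sup_{I\subset[0,\ell]}\big|\varphi(X(I))-B(I)^2\big|\Big\|_q ,
\end{gather*}
where the infimum is over all couplings of $X$ and $B$. The model \emph{rescaled by} $a>0$ is $(a^{-1/2}X_{a\,\cdot},\,a^{-1}\varphi(a^{1/2}\,\cdot))$. For it the three quantities are $m(a\ell)$, $Y(a\ell)$ and $\rho(a\ell)$.

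By the inequalities of Doob and of von Bahr and Esseen (\cite{BE}), independent centred variables $\eta_i$ satisfy
\begin{equation}\label{vBE}
\E\max_k|\eta_1+\dots+\eta_k|^q\le C_q\sum_i\E|\eta_i|^q .
\end{equation}
We will use two consequences. First, halve $[0,\ell]$ repeatedly, $k$ times, and apply (\ref{vBE}) to each generation. This gives
\begin{equation}\label{dyadic}
\|Y(\ell)\|_q\le C\sum_{j=0}^{k-1}2^{-j(1-1/q)}\frac{\|D[0,2^{-j}\ell]\|_q}{2^{-j}\ell}
+C2^{-k(1-1/q)}\|Y(2^{-k}\ell)\|_q .
\end{equation}
Second, let $n_b(I)$ be the number of cells $[jb,(j+1)b]$ contained in $I$, and let $Q_b(I)$ be the sum of the values of $Q$ on these cells. Then $Q(I)\ge Q_b(I)$, $\ bn_b(I)\ge|I|-2b$, and
\begin{equation}\label{lin}
\Big\|\sup_{I\subset U}\big|Q_b(I)-bn_b(I)m(b)\big|\Big\|_q\le C|U|\left(b/|U|\right)^{1-1/q}\|Y(b)\|_q .
\end{equation}

Next we describe the rare intervals with a large increment. Identify $I=[s,s+\ell]$ with the point $(s,\ell)$ and put $\zeta(I)=B(I)/\sqrt{|I|}$. For a compact set $\K\subset\{s\ge0,\ \ell>0\}$ of positive Jordan measure we have
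\begin{equation}\label{CL}
\Pb\Big(\max_{\K}\zeta>\sqrt v\Big)\sim\frac{\beta(v)}4\iint_{\K}\frac{ds\,d\ell}{\ell^2}\quad\text{as }v\to\infty .
\end{equation}
This formula appears heuristically in \cite{Ald} and follows from the theorem of Chan and Lai (\cite{CL}). It is stated in this form in \cite[Section 3]{Kab}.

Below, a \emph{polygon} is a compact convex polygon of positive area contained in $\{s\ge0,\ \ell>0,\ s+\ell\le1\}$. For a polygon $\K$ put
\[
G_\K=G_\K(v):=\max_{I\in\K}\left(B(I)^2-v|I|\right)_+ .
\]

\begin{lemma}\label{lemG}
Let $\K$ be a polygon and $y\ge0$.
\begin{enumerate}
\item[(a)] $\Pb(G_\K>y)\le C_\K\,\beta(v)e^{-y/4}$ for $v\ge6$.
\item[(b)] As $v\to\infty$, the probability that $\K$ contains two non-overlapping intervals with $B(I)^2>v|I|$ is $o(\beta(v))$.
\item[(c)] If the polygons $\K,\K'$ have disjoint interiors, then $\Pb(G_\K>0,\,G_{\K'}>0)=o(\beta(v))$.
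\item[(d)] $\displaystyle\Pb(G_\K>y)\sim\frac{\beta(v)}2\iint_\K\ell^{-2}e^{-y/(2\ell)}\,ds\,d\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Borell's inequality, a continuous centred Gaussian field on a compact set with variance at most $2$ exceeds $2\sqrt v$ with probability at most $\exp(-(2\sqrt v-C)^2/4)=o(\beta(v))$. Applied to the fields $\pm\zeta(I)\pm\zeta(I')$, indexed by non-overlapping pairs, this gives (b).

The correlations of $\zeta$ are non-negative, so the same bound applies to $\zeta(I)-\zeta(I')$, indexed by all pairs. Hence the probability that both $\max\zeta>\sqrt v$ and $\min\zeta<-\sqrt v$ is $o(\beta(v))$. For every set $\K$ as in (\ref{CL}) we obtain
\begin{equation}\label{two}
\Pb\Big(\max_\K\zeta^2>v\Big)\sim\frac{\beta(v)}2\iint_\K\frac{ds\,d\ell}{\ell^2}.
\end{equation}
If $G_\K>y$, then $\max_\K\zeta^2>v+y$. Since $\beta(v+y)\le\beta(v)e^{-y/4}$ for $v\ge6$, we get (a). Part (c) follows by inclusion--exclusion from (\ref{two}) for $\K$, $\K'$ and $\K\cup\K'$.

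For (d), cut $\K$ into finitely many slices $\K_i=\K\cap\{\ell_i\le\ell\le\ell_{i+1}\}$. Then
\[
\bigcup_i\Big\{\max_{\K_i}\zeta^2>v+\frac y{\ell_i}\Big\}\subset\{G_\K>y\}\subset\bigcup_i\Big\{\max_{\K_i}\zeta^2>v+\frac y{\ell_{i+1}}\Big\}.
\]
By (c), the probability of each union equals the sum of the probabilities up to $o(\beta(v))$. It remains to use (\ref{two}) and $\beta(v+x)\sim e^{-x/2}\beta(v)$, and then to refine the slices.
\end{proof}

Now we turn to the loss caused by cutting at all points of the grid $h\mathbb Z$,
\[
\Delta_h(U):=Q(U)-\sum_jQ\big(U\cap[jh,(j+1)h]\big)\ge0 .
\]
Fix $t\ge1$, a large number $w$ and $h\in[e^{-w},1]$. Let $r=r(w)$ be the least integer with $2^{-r(1-1/q)}\le e^{-w}$. Then $r\le Cw$ and $2^{-r}\le e^{-2w}$. Put $\ell_*=2^{-r}h$, and let $\mathcal D$ be the set of numbers $2^jh$, $j\in\mathbb Z$, lying in $[\ell_*,2t)$.

We call an interval $I\subset[0,t]$ \emph{cut} if its interior meets $h\mathbb Z$. Its \emph{class} is the least $\ell\in\mathcal D$ with $|I|\le\ell$, and its \emph{gain} is
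\[
g(I):=\begin{cases}\left(\varphi(X(I))-Q_{2^{-r}\ell}(I)\right)_+&\text{if }\ell>\ell_*,\\ \varphi(X(I))&\text{if }\ell=\ell_* .\end{cases}
\]
Let $\Gamma_\ell$ be the supremum of $\sum_ig(I_i)$ over families of non-overlapping cut intervals of class $\ell$. For $\delta\in\mathcal D$ put $R_\delta=\sum_{\ell\le\delta}\Gamma_\ell$.

\begin{lemma}\label{lemCut}
For every $K$ there are $w_0$ and $C$, depending only on $q,t,K$, with the following property. Let $w\ge w_0$ and $\rho_0\le1$, and assume that
\[
m(\ell)\ge w,\qquad\|Y(\ell)\|_q\le K,\qquad\rho(\ell)\le\rho_0
\]
for all $\ell=2^jh$ in $[4^{-r}h,4t]$. Then for every $U\subset[0,t]$
\begin{equation}\label{loss}
\Delta_h(U)\le\sup\sum_ig(I_i)\le\sum_{\ell\in\mathcal D}\Gamma_\ell ,
\end{equation}
where the supremum is over families of non-overlapping cut intervals in $U$. Moreover, with $\gamma=\beta(w)+\rho_0^q$, for all $\delta\in\mathcal D$ with $\delta\ge e^{-w}h$ we have
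\begin{equation}\label{Rbounds}
\E R_\delta\le\frac{C\gamma\delta}h,\qquad\|R_\delta\|_q\le\frac{C\gamma^{1/q}\delta}h,\qquad\Pb(\Gamma_\delta>0)\le\frac{C\gamma}{\max\{h,\delta\}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_i\subset U$ be non-overlapping, and let $J$ run over the cells of $h\mathbb Z$. By superadditivity,
\[
\sum_JQ(U\cap J)\ge\sum_i\sum_JQ(I_i\cap J).
\]
If $I_i$ is not cut, the inner sum is at least $\varphi(X(I_i))$. If $I_i$ is cut, it is at least $\varphi(X(I_i))-g(I_i)$. This is trivial for the class $\ell_*$. For a class $\ell>\ell_*$ the number $b=2^{-r}\ell\le2te^{-2w}\le h$ divides $h$, so the inner sum is at least $Q_b(I_i)$. This proves (\ref{loss}).

Every interval of class $\ell$ lies in a window $[j\ell,(j+2)\ell]$. At most $C/\max\{h,\ell\}$ windows contain such an interval, because the interior of the window must meet $h\mathbb Z\cap(0,t)$.

Let $\ell>\ell_*$ and $b=2^{-r}\ell$. Fix a window, and let $H$ be the supremum of $g(I)$ over the intervals of class $\ell$ contained in it. Couple the increments of $X$ and $B$ on this window so that the infimum defining $\rho(2\ell)$ is attained up to $e^{-w}$. We have $bn_b(I)m(b)\ge w|I|-2bw$ and $2bw\le\ell e^{-w}$. Hence, by (\ref{lin}), for all $I$ in the window
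\[
\varphi(X(I))-Q_b(I)\le B(I)^2-w|I|+\Theta,\qquad\|\Theta\|_q\le C\ell(\rho_0+e^{-w}),
\]
where $\Theta\ge0$ does not depend on $I$. Intervals of class $\ell$ satisfy $2|I|>\ell$, so
\[
H\le\max_{|I|\ge\ell/2}\left(B(I)^2-(w-2)|I|\right)_++(\Theta-\ell)_+ ,
\]
with the maximum taken over intervals in the window. The first term has the law of $2\ell\,G_\K(w-2)$ for $\K=\{I\subset[0,1]:|I|\ge1/4\}$. Lemma \ref{lemG}(a) and Markov's inequality give
\[
\Pb(H>0)\le C\gamma,\qquad\E H^q\le C\gamma\ell^q ,
\]
and then $\E H\le C\gamma\ell$ by H\"older's inequality. A window contains at most three non-overlapping intervals of class $\ell$. Summing over the windows we get the last bound in (\ref{Rbounds}), as well as $\E\Gamma_\ell\le C\gamma\ell/h$ and $\|\Gamma_\ell\|_q\le C\gamma^{1/q}\ell/h$.

It remains to treat the class $\ell_*$. A grid point lies in the interior of at most one interval of a non-overlapping family. Also $\|\sup_{I\subset[0,2\ell_*]}\varphi(X(I))\|_q\le C\ell_*$, since $\rho(2\ell_*)\le1$. Therefore
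\[
\|\Gamma_{\ell_*}\|_q\le C\ell_*/h\le Ce^{-2w}\le C\gamma\delta/h .
\]
Summation over $\ell\le\delta$ completes the proof.
\end{proof}

For $t=1$ and $h=1/2$ we have $D[0,1]=\Delta_h[0,1]\le R_1$. So, under the assumptions of the lemma,
\begin{equation}\label{Dbound}
m(1)-m(1/2)=\E D[0,1]\le C\gamma,\qquad\E D[0,1]^q\le C\gamma .
\end{equation}

\section{Calculation of the growth of the mean and of the limit law}

In this section we consider a sequence of models. We suppress its index $n$ and write $v=m(1)$, $\beta=\beta(v)$. We call the sequence \emph{critical} if $v\to\infty$ and there is $K$ such that, for every fixed $A>0$, as $n\to\infty$,
\begin{equation}\label{crit}
m(\ell)=v+o(1),\qquad\|Y(\ell)\|_q\le K,\qquad\rho(\ell)^q=o(\beta),
\end{equation}
uniformly for $|\ln\ell|\le Av$. We assume this until the end of the section. All estimates are meant for large $n$.

Lemma \ref{lemCut} now applies with $w=v-1$, any $h\in[e^{-w},1]$, and $\gamma\le C\beta$. Further, a critical sequence rescaled by numbers $a_n$ with $|\ln a_n|=O(v)$ is again critical, and its $\beta$ changes only by a factor $1+o(1)$. Hence the statements proved below for the length $1$ hold uniformly for the lengths $\ell$ with $|\ln\ell|\le Av$.

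\begin{lemma}\label{lemMom}
For $1<q'\le q$ we have $\E|Y(1)|^{q'}\le C\beta$, where $C$ depends only on $q',q,K$.
\end{lemma}

\begin{proof}
By (\ref{Dbound}) and the inequality $x^{q'}\le x+x^q$, we have $\|D[0,\ell]\|_{q'}\le C\ell\beta^{1/q'}$ uniformly for $|\ln\ell|\le Av$. Apply (\ref{dyadic}) with the exponent $q'$ and with $k=O(v)$ such that $2^{-k(1-1/q')}\le e^{-v}$.
\end{proof}

The next lemma says that a deviation of $Q$ of order one is caused by a single interval. Write $G_\delta(U)$ for $G_\K(v)$ with $\K=\{I\subset U:|I|\ge\delta\}$. By (\ref{crit}) we may couple $X$ and $B$ so that
\begin{equation}\label{coup}
\E\sup_{I\subset[0,1]}\big|\varphi(X(I))-B(I)^2\big|^q=o(\beta).
\end{equation}

\begin{lemma}\label{lemOne}
Let $U$ be $[0,1]$ or one of its halves, and let $y>0$. Then, with $\delta$ running over negative powers of two,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1\beta\,\Pb\Big(\big|Q(U)-v|U|-G_\delta(U)\big|>y\Big)=0 .
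\]
\end{lemma}

\begin{proof}
Fix powers of two $h,\delta\le1/4$, and put $t=1$, $\eta=\delta y/10$. Outside an event of probability $o(\beta)$ the following statements hold.
\begin{itemize}
\item $|\varphi(X(I))-B(I)^2|\le\eta$ for all $I\subset[0,1]$. This follows from (\ref{coup}).
\item $Q(I)\ge Q_b(I)\ge v|I|-\eta$ for all $I\subset[0,1]$ and for the finitely many $b=2^{-r}\ell$ with $\ell\in\mathcal D$, $\ell>\delta$. Indeed, $m(b)=v+o(1)$, $bv\to0$, and the right side of (\ref{lin}) is $O(e^{-v})$.
\item No two non-overlapping intervals in $[0,1]$ of length at least $\delta$ satisfy $B(I)^2>v|I|$. This is Lemma \ref{lemG}(b).
\end{itemize}
Assume that they hold. For $I\subset U$, the value $Q(U)$ is at least $\varphi(X(I))$ plus the values of $Q$ on the two remaining parts of $U$. Together with $Q(U)\ge v|U|-\eta$ this gives
\[
Q(U)\ge v|U|+G_\delta(U)-3\eta .
\]
On the other hand, cut intervals longer than $\delta$ satisfy $g(I)\le(B(I)^2-v|I|)_++2\eta$. A non-overlapping family contains at most $1/\delta$ of them, and the first term is positive for at most one. By (\ref{loss}),
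\[
Q(U)=Q_h(U)+\Delta_h(U)\le Q_h(U)+R_\delta+G_\delta(U)+y/5 .
\]
Here $\E Q_h(U)=v|U|+o(1)$. By (\ref{vBE}) and Lemma \ref{lemMom},
\[
\E|Q_h(U)-\E Q_h(U)|^q\le Ch^{q-1}\beta ,
\]
and $\E R_\delta\le C\beta\delta/h$ by (\ref{Rbounds}). So the upper limit in $n$ is at most $C(h^{q-1}y^{-q}+\delta h^{-1}y^{-1})$, with $C$ independent of $h$ and $\delta$. Let $\delta\to0$ and then $h\to0$.
\end{proof}

\begin{lemma}\label{lemFlow}
For $y>0$ and purely imaginary $s$ we have
\begin{gather}
\Pb(Y(1)>y)\sim\beta\int_y^\infty\frac{e^{-z/2}}{z^2}\,dz,\qquad\Pb(Y(1)<-y)=o(\beta),\label{tail}\\
\E e^{-sY(1)}=1+\beta\left\{\left(\tfrac12+s\right)\ln(1+2s)-s\right\}+o(\beta),\label{cf}\\
m(1)-m(1/2)\sim\beta\ln2 .\label{flow}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lemOne} and Lemma \ref{lemG}(d), $\Pb(Y(1)<-y)=o(\beta)$ and
\[
\frac{\Pb(Y(1)>y)}\beta\to\frac12\int_0^1\frac{1-\ell}{\ell^2}e^{-y/(2\ell)}d\ell=\frac12\int_1^\infty\Big(1-\frac1x\Big)e^{-xy/2}dx .
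\]
The last expression vanishes as $y\to\infty$ and has derivative $-y^{-2}e^{-y/2}$. This proves (\ref{tail}).

Let $f(z)=e^{-sz}-1+sz$ and $1<q'<q$. The ratio $|f(z)|/|z|^{q'}$ tends to $0$ both at $0$ and at infinity. Hence (\ref{tail}) and Lemma \ref{lemMom} give
\[
\frac{\E f(Y(1))}\beta\to\int_0^\infty f(z)\frac{e^{-z/2}}{z^2}dz=\left(\tfrac12+s\right)\ln(1+2s)-s .
\]
For the last equality, note that both sides vanish at $s=0$ together with their first derivatives, and both have second derivative $1/(s+1/2)$. Since $\E Y(1)=0$, we obtain (\ref{cf}).

To prove (\ref{flow}), write $D=D[0,1]$. Let $G^*_\delta$ be $G_\K(v)$ for the polygon $\K=\{I\subset[0,1]:1/2\in I,\ |I|\ge\delta\}$. By Lemma \ref{lemG}(c), outside an event of probability $o(\beta)$,
\[
G_\delta[0,1]=G_\delta[0,1/2]+G_\delta[1/2,1]+G^*_\delta .
\]
Applying Lemma \ref{lemOne} to the three intervals, we get
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\beta^{-1}\Pb(|D-G^*_\delta|>y)=0
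\]
for all $y>0$. By Lemma \ref{lemG}(d),
\[
\frac{\Pb(D>y)}\beta\to\frac12\int_0^1\frac{\min\{\ell,1-\ell\}}{\ell^2}e^{-y/(2\ell)}d\ell .
\]
The integral of the right side over $y>0$ equals $\int_0^1\ell^{-1}\min\{\ell,1-\ell\}\,d\ell=\ln2$.

It remains to justify integration of the limit. Let $\delta\le1/2$ be a power of two. On $[\delta,\infty)$ the left side is dominated by $Cy^{-q}$, by (\ref{Dbound}). On $[0,\delta]$ we use Lemma \ref{lemCut} with $t=1$, $h=1/2$:
\[
\int_0^\delta\Pb(D>y)\,dy\le\E R_\delta+\delta\sum_{\ell>\delta}\Pb(\Gamma_\ell>0)\le C\beta\,\delta\ln(1/\delta).
\]
Letting $\delta\to0$ we conclude that $\E D\sim\beta\ln2$.
\end{proof}

Deviations of order one have probability of order $\beta$. The typical fluctuations are much smaller and come from intervals whose length is comparable with $\beta$. They are described by the main result of this section.

\begin{theorem}\label{thMain}
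Consider a critical sequence of models and numbers $h_0\sim e\beta/2$. Then the finite-dimensional distributions of
\[
Z^{(n)}_t:=\frac{Q[0,t]-t\,m(h_0)}{\beta},\qquad t\ge0,
\]
converge to those of $Z$. If $X=B$ in all the models, then for every $t$ the pair $(Z^{(n)}_t,B_t)$ converges in law to a pair of independent variables.
\end{theorem}

\begin{proof}
Fix an integer $k\ge1$ and put $h=2^kh_0$, $a=2^ke/2$, so that $h/\beta\to a$. The variables $Y_j=Q[(j-1)h,jh]/h-m(h)$ are independent copies of $Y(h)$. With $\lambda=t-h\lfloor t/h\rfloor$ we have
\begin{multline}\label{decomp}
Q[0,t]-t\,m(h_0)=h\sum_{j\le t/h}Y_j+t\big(m(h)-m(h_0)\big)\\
+\big(Q[t-\lambda,t]-\lambda m(h)\big)+\Delta_h[0,t].
\end{multline}

The third term is $o(\beta)$ in $L^1$. Indeed, for $\lambda\ge\beta^2$ it has the law of $\lambda(Y(\lambda)+m(\lambda)-m(h))$, and we apply Lemma \ref{lemMom} and (\ref{crit}). For $\lambda<\beta^2$ its norm is at most $\beta^2(m(\beta^2)+m(h))=O(v\beta^2)$.

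By (\ref{flow}), used $k$ times, the second term divided by $\beta$ tends to $tk\ln2$. Now apply (\ref{cf}) to $Y(h)$. It follows that the sum of the first three terms, divided by $\beta$, converges in finite-dimensional distributions to a L\'evy process $Z^k$ with $\E e^{-sZ^k_t}=e^{t\psi_k(s)}$ for imaginary $s$, where
\begin{align*}
\psi_k(s)&=\frac1a\left\{\left(\tfrac12+as\right)\ln(1+2as)-as\right\}-sk\ln2\\
&=\frac{\ln(1+2as)}{2a}+s\ln\Big(s+\frac1{2a}\Big).
\end{align*}
In the second line we used $\ln(2a)=1+k\ln2$. Thus $\psi_k(s)\to s\ln s$ as $k\to\infty$.

For the last term of (\ref{decomp}) we use Lemma \ref{lemCut} with $\delta=h_0$. For $\eta>0$,
\[
\Pb(\Delta_h[0,t]>\eta\beta)\le\frac{\E R_{h_0}}{\eta\beta}+\sum_{\ell>h_0}\frac{C\beta}{\max\{h,\ell\}}\le C2^{-k}\Big(\frac1\eta+k+1\Big),
\]
with $C$ independent of $k$. Letting $n\to\infty$ and then $k\to\infty$ we obtain the first assertion.

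Let $X=B$ and $1<q'<q$. For real $\theta$, H\"older's inequality and Lemma \ref{lemMom} bound the covariance of $e^{-saY_1}$ and $e^{i\theta B_h}$ in modulus by
\[
C\|Y_1\|_{q'}\sqrt h=O(\beta^{1/q'+1/2})=o(\beta).
\]
The pairs $(Y_j,B_{jh}-B_{(j-1)h})$, $j\le t/h$, are i.i.d., and there are $O(1/\beta)$ of them. Hence the joint characteristic function of $a\sum_{j\le t/h}Y_j$ and $B_t$ factorizes in the limit. The other terms of (\ref{decomp}) are treated as before.
\end{proof}

\section{Examples of applications}

To apply the results of the previous section we have to verify (\ref{crit}). No knowledge of the order of $v$ is needed for this. It will be enough to use $PV_2=\infty$ and the bound (\ref{Dbound}).

\subsection{Asymptotic formula for the expected value}

We treat two models together.
\begin{itemize}
\item The \emph{Brownian model}: $X=B$, $\varphi(x)=(x^2-1)_+$ and $q=2$. Here $Q[0,T]=QTV_0^1[0,T]$. It has all moments, by $\varphi(x)\le|x|^3$ and Fernique's theorem.
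\item The \emph{Poisson model}: $X_t=S_{\Pi_t}$ and $\varphi(x)=x^2$, where $\Pi$ is a Poisson process of rate one independent of the walk, and $\E|\xi_1|^{2q}<\infty$. Here $Q[0,T]=V_{\Pi_T}\le(\sum_{i\le\Pi_T}|\xi_i|)^2$, which belongs to $L^q$.
\end{itemize}

\begin{lemma}\label{lemMean}
Each of these models, rescaled by any sequence $T_n\to\infty$, gives a critical sequence. As $T\to\infty$,
\begin{equation}\label{mean}
\beta(m(T))\sim\frac2{\ln T},\qquad m(T)=\kappa(T)+o(1),\qquad\E|Y(T)|^q\le\frac C{\ln T}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{rho}
\rho(T)\le CT^{-\alpha}\quad\text{for }T\ge1,\qquad\alpha=\frac12-\frac1{2q}.
\end{equation}
In the Brownian model $\rho(T)\le1/T$. In the Poisson model we use Sakhanenko's theorem (\cite{Sak}): for $u>2$, independent centred variables $\eta_i$ can be coupled with independent centred Gaussian variables $\eta_i'$ of the same variances so that
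\[
\E\max_{k\le n}\Big|\sum_{i\le k}(\eta_i-\eta_i')\Big|^u\le C_u\sum_{i\le n}\E|\eta_i|^u .
\]
We apply it to $\eta_i=X_i-X_{i-1}$ with $u=2q$. The oscillations of $X$ and $B$ on a unit interval belong to $L^{2q}$, so we get a coupling with $\|\sup_{t\le T}|X_t-B_t|\|_{2q}\le CT^{1/(2q)}$. Factoring $X(I)^2-B(I)^2$ and using the Cauchy--Schwarz inequality gives (\ref{rho}).

By (\ref{onecut}) and (\ref{rho}), $\|D[0,T]\|_q\le CT$ for $T\ge1$. Thus (\ref{dyadic}), with $1\le2^{-k}T<2$, shows that $\|Y(T)\|_q$ is bounded for $T\ge1$.

Next, $m(T)\to\infty$. To see this, fix $j$ and allow in $Q[0,T]/T$ only intervals with endpoints in $2^{-j}T\mathbb Z$. By the central limit theorem the resulting variable converges in law to the square variation of $(B_{i2^{-j}})_{0\le i\le2^j}$. This increases to $PV_2=\infty$ as $j\to\infty$, so Fatou's lemma and monotone convergence give the claim.

The sequence $m_k=m(2^k)$ is non-decreasing by superadditivity. Apply (\ref{Dbound}) to the model rescaled by $2^k$. For large $k$ we obtain
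\begin{equation}\label{step}
m_k-m_{k-1}\le C\big(\beta(w)+2^{-\alpha k/2}\big),
\end{equation}
provided that $w\ge w_0$, $\ 2r(w)+1\le k/2$ and $m_{k-2r(w)-1}\ge w$.

We use (\ref{step}) twice. Every fixed $w\ge w_0$ is admissible for large $k$, so $m_k-m_{k-1}\to0$. Consequently $m_k=o(k)$ and, for every $A$, we have $m_j\sim m_k$ uniformly for $|j-k|\le Am_k$. Since $r(w)\le Cw$, the choice $w=m_k/2$ is therefore admissible at all these indices $j$. Summing (\ref{step}) we get
\[
\max_{|j-k|\le Am_k}|m_j-m_k|\le CAm_k\big(\beta(m_k/2)+2^{-\alpha k/4}\big)\to0 .
\]
To pass to other lengths, note that $m(\ell)\ge(1-b/\ell)m(b)$ for $b<\ell$, by superadditivity. So for $2^k\le T\le2^{k+1}$ and $j=\lceil m_k\rceil$,
\[
(1-2^{-j})\,m_{k-j}\le m(T)\le(1-2^{1-j})^{-1}m_{k+j},
\]
whence $m(T)=m_k+o(1)$. This proves the first condition in (\ref{crit}). Since $m(T)=o(\ln T)$, the relevant lengths $T\ell$ exceed $\sqrt T$, and $\beta(m(T))=T^{-o(1)}$. Thus the second condition holds, and the third follows from (\ref{rho}).

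Now (\ref{flow}) reads $m_k-m_{k-1}\sim\beta(m_k)\ln2$. The function $F=2/\beta$ satisfies $F'(x)=(1-3/x)/\beta(x)$. By the mean value theorem $F(m_k)-F(m_{k-1})\to\ln2$, and therefore $F(m(T))\sim\ln T$. This is the first relation in (\ref{mean}). Taking logarithms in it, we find that $v=m(T)$ satisfies
\[
v=2\ln\ln T+3\ln v-\ln(8\pi)+o(1).
\]
Hence $v\sim2\ln\ln T$ and $3\ln v=3\ln\ln\ln T+\ln8+o(1)$, which gives the second relation. The third one is Lemma \ref{lemMom}.
\end{proof}

\subsection{Quadratic truncated variation}

We can now answer Chuprunov's question for small $c$. For a continuous process $M$, let $QTV^c(M,t)$ be defined as $QTV_\mu^c[0,t]$ with $M$ in place of $W$.

\begin{theorem}\label{thQTV}
Let $\mu\in\mathbb R$, $T>0$ and $c\downarrow0$.
\begin{enumerate}
\item[(a)] $QTV^c_\mu[0,T]-T\kappa(c^{-2})\to0$ almost surely and in $L^1$.
\item[(b)] With $h_c=e/\ln(c^{-2})$,
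\[
\ln\frac1c\,\Big(QTV_\mu^c[0,T]-\frac T{h_c}\E\,QTV_0^c[0,h_c]\Big)\Rightarrow Z_T .
\]
\item[(c)] For every continuous local martingale $M$, almost surely
\[
\sup_{t\le T}\big|QTV^c(M,t)-\kappa(c^{-2})\langle M\rangle_t\big|\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For the Brownian model rescaled by $c^{-2}$ we have $Q=QTV_0^c$. So for $\mu=0$ Lemma \ref{lemMean} gives convergence in $L^2$ in (a), and Theorem \ref{thMain} gives (b).

We now prove (c) for $M=B$. Define $c_k$ by $\ln(c_k^{-2})=e^{\sqrt k}$ and put $\kappa_k=\kappa(c_k^{-2})$. Then $\kappa_{k+1}-\kappa_k\to0$ and $\kappa_k/k\to0$. Let $t=i/k$, where $1\le i\le(T+1)k$. By (\ref{mean}), uniformly in $i$, the variable $QTV_0^{c_k}[0,t]$ has mean $t\kappa_k+o(1)$ and variance $O(e^{-\sqrt k})$. Chebyshev's inequality and the Borel--Cantelli lemma give
\[
\max_i\big|QTV_0^{c_k}[0,i/k]-\kappa_ki/k\big|\to0\quad\text{a.s.}
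\]
Monotonicity in $t$, and then in $c$, yields (c) for $B$. The general case follows from the Dambis--Dubins--Schwarz representation $M_t-M_0=B_{\langle M\rangle_t}$, because $QTV^c(M,t)=QTV^c(B,\langle M\rangle_t)$.

Finally, the law of $W$ on $[0,T]$ has the square integrable density $\exp(\mu B_T-\mu^2T/2)$ with respect to the law of $B$. This gives (a) for every $\mu$. The density depends only on $B_T$, so the last assertion of Theorem \ref{thMain} gives (b) for every $\mu$.
\end{proof}

\subsection{Square variation of random walks}

\begin{theorem}\label{thRW}
Let $\xi_i$ be i.i.d. with $\E\xi_1=0$ and $\E\xi_1^2=1$, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] If $\E|\xi_1|^u<\infty$ for some $u>2$, then (\ref{main}) holds. Moreover, for $y>0$,
\[
\Pb\Big(\frac{V_N}N>\kappa(N)+y\Big)\sim\frac2{\ln N}\int_y^\infty\frac{e^{-z/2}}{z^2}\,dz .
\]
\item[(b)] Without further assumptions, $V_N\sim2N\ln\ln N$ almost surely.
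\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $q\in(1,2]$ with $2q\le u$ and consider the Poisson model. With $V_{\Pi_N}$ and $V_{\Pi_n}$ in place of $V_N$ and $V_n$, the assertions follow from Lemma \ref{lemMean}, (\ref{tail}) and Theorem \ref{thMain} with $h_0=n/N$. It is therefore enough to show that
\begin{equation}\label{depo}
\E|V_{\Pi_N}-V_N|\le CN^{9/10}.
\end{equation}
We have $\Pb(\Pi_{2j}\ge j)\,\E V_j\le\E V_{\Pi_{2j}}$, so $\E V_j\le Cj^{6/5}$ by (\ref{mean}). The square root of the square variation is a seminorm of the sequence of steps. Hence for $i<j$ the variable $(\sqrt{V_j}-\sqrt{V_i})^2$ is at most the square variation of the walk with steps $\xi_{i+1},\dots,\xi_j$. Conditioning on $\Pi_N$ we get
\[
\E\big(\sqrt{V_{\Pi_N}}-\sqrt{V_N}\big)^2\le C\,\E|\Pi_N-N|^{6/5}\le CN^{3/5}.
\]
Also $\E(\sqrt{V_{\Pi_N}}+\sqrt{V_N})^2\le CN^{6/5}$. The Cauchy--Schwarz inequality gives (\ref{depo}).

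(b) Consider the Brownian model, or the Poisson model with bounded steps. In both we may take $q=2$. For $\theta>1$, $\eta>0$ and large $k$, (\ref{mean}) gives
\[
\Pb\big(|Y(\theta^k)|>\eta\ln k\big)\le\frac C{k\ln^2k},
\]
which is summable. By the Borel--Cantelli lemma and monotonicity, letting $\theta\downarrow1$, we get $Q[0,T]\sim2T\ln\ln T$ almost surely. Since $\Pi_T\sim T$, this proves (b) for bounded steps.

For general steps use Skorokhod's embedding $S_j=B_{\tau_j}$, in which $\tau_N/N\to1$ almost surely. As $x^2\le(x^2-1)_++1$, we have $V_N\le QTV_0^1[0,\tau_N]+N$. Therefore
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{V_N}{2N\ln\ln N}\le1\quad\text{a.s.}
\end{equation}
Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'=\xi_i1_{\{|\xi_i|\le A\}}-\E\xi_i1_{\{|\xi_i|\le A\}}$. After normalization, the bounded case applies to $(\xi_i')$ and (\ref{upper}) applies to $(\xi_i'')$. By the triangle inequality,
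\[
\liminf_{N\to\infty}\Big(\frac{V_N}{2N\ln\ln N}\Big)^{1/2}\ge\|\xi_1'\|_2-\|\xi_1''\|_2\quad\text{a.s.}
\]
The right side tends to $1$ as $A\to\infty$.
\end{proof}

\begin{remark}
The limit laws in Theorems \ref{thQTV} and \ref{thRW} are centred by expected values. We have calculated these up to $o(1)$, but not up to the much smaller order of the fluctuations. We do not claim that they can be replaced by $\kappa$ in the limit laws.
\end{remark}

\subsection{The $p$-variation of Brownian motion for $p$ close to $2$}

\begin{theorem}\label{thPV}
Let $v_p=\E PV_p$ and $\varepsilon=p-2\downarrow0$. Then
\[
v_p=2\ln\frac1\varepsilon+\ln\ln\frac1\varepsilon+\ln\frac4\pi+o(1),\qquad\operatorname{Var}PV_p=O\Big(\varepsilon\ln\frac1\varepsilon\Big),
\]
and
\[
\frac2\varepsilon\Big(\frac{PV_p}{v_p}-1\Big)+\ln\frac4{e\varepsilon v_p}\Rightarrow Z_1 .
\]
\end{theorem}

\begin{proof}
Take $X=B$, $\varphi(x)=|x|^p$ and $q=2$, where $2<p\le3$. This is a model by Fernique's theorem. Fatou's lemma and $PV_2=\infty$ show that $v=v_p\to\infty$. By scaling, $m(\ell)=v\ell^{\varepsilon/2}$ and $Y(\ell)$ has the law of $\ell^{\varepsilon/2}Y(1)$.

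By (\ref{onecut}), $\|D[0,\ell]\|_2\le C\ell$ for $\ell\le1$, uniformly in $p$. Letting $k\to\infty$ in (\ref{dyadic}), we see that $\|Y(1)\|_2$ is bounded uniformly in $p$. Moreover, $\big||x|^p-x^2\big|\le\varepsilon\big|\ln|x|\big|(x^2+|x|^3)$. Hence
\[
\|Y(\ell)\|_2\le K,\qquad\rho(\ell)\le C\varepsilon(1+|\ln\ell|)\qquad\text{for }|\ln\ell|\le1/\varepsilon .
\]
Put $w=\min\{v-1,\,4\ln(1/\varepsilon)\}$. Since $\varepsilon w^2\to0$, we have $m(\ell)\ge(w+1)\ell^{\varepsilon/2}\ge w$ for $|\ln\ell|\le Cw$ and small $\varepsilon$. So (\ref{Dbound}) applies and gives
\[
v(1-2^{-\varepsilon/2})\le C\big(\beta(w)+\varepsilon^2w^2\big).
\]
As $\varepsilon^2w^2=o(\varepsilon v)$, it follows that $\varepsilon v\le C\beta(w)$. For small $\varepsilon$ this excludes $w=4\ln(1/\varepsilon)$. Thus $w=v-1$, $\ v=O(\ln(1/\varepsilon))$ and $\varepsilon v\le C\beta(v)$. In particular $\varepsilon v^2\to0$ and $\varepsilon^2v^2=o(\beta(v))$. So (\ref{crit}) holds along every sequence $p_n\downarrow2$.

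Now (\ref{flow}) reads $v(1-2^{-\varepsilon/2})\sim\beta(v)\ln2$, that is, $\beta(v)\sim\varepsilon v/2$. Taking logarithms,
\[
v=2\ln\frac1\varepsilon+\ln v+\ln\frac2\pi+o(1),
\]
which yields the formula for $v_p$. Lemma \ref{lemMom} bounds the variance. The limit law follows from Theorem \ref{thMain} with $h_0=e\varepsilon v/4$, because
\[
m(h_0)=vh_0^{\varepsilon/2}=v+\frac{\varepsilon v}2\ln h_0+o(\varepsilon v).\qedhere
\]
\end{proof}

\section{Interpretation of the expected values as best constants in martingale inequalities}

Let $\mathcal C_p$, $p>2$, be the least constant for which (\ref{lep}) holds for all $N$ and all square integrable martingales starting from $0$. Let $\mathcal C_2(N)$ be the least such constant for $p=2$ and a given $N$. We will show that Brownian motion and random walks are extremal in these inequalities up to an additive $o(1)$.

As in the work of Monroe (\cite{Mon}) and L\'epingle (\cite{Lep}), we transfer estimates of variation by an embedding. We use it in the following form (see \cite[Section 8.2]{Dur}): a square integrable martingale $M_0=0,\dots,M_N$ has the law of $(B_{\tau_0},\dots,B_{\tau_N})$ for some stopping times $0=\tau_0\le\dots\le\tau_N$ with $\E\tau_N=\E M_N^2$. The point is then that stopping cannot profit from a functional which is as concentrated as ours.

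Let $\Lambda(U)$ denote one of the two quantities
\[
\sup\Big(\sum_i|B(I_i)|^p\Big)^{1/p},\qquad\sup\Big(\sum_{i\le N}B(I_i)^2\Big)^{1/2}.
\]
The suprema are over non-overlapping $I_i\subset U$, and the second allows at most $N$ intervals. In both cases $\Lambda$ is monotone in $U$, and $\Lambda(U)$ has the law of $\sqrt{|U|}\,\Lambda[0,1]$. By Minkowski's inequality, $\Lambda[a,b]\le\Lambda[a,t]+\Lambda[t,b]$ for $a<t<b$.

\begin{lemma}\label{lemStop}
Suppose that $u\ge2$ and $\E(\Lambda[0,1]^2-u)_+^2\le u^{-20}$. Then every integrable stopping time $\tau$ satisfies
\[
\E\Lambda[0,\tau]^2\le(u+C/u)\,\E\tau ,
\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Put $\delta=u^{-8}$, $\ t_k=(1+\delta)^k$ for $k\in\mathbb Z$, and $a_j=u^{2j+1/2}$ for $j\ge0$. Define
\[
H_{j,k}:=\Big(\Lambda[\delta^{j+1}t_k,\delta^jt_k]-a_j\sqrt{\delta^jt_k}\Big)_+ .
\]
For $x\ge0$ we have $(x-a_j)_+\le(x^2-u)_+/a_j$. By monotonicity and scaling,
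\[
\E H_{j,k}^2\le\delta^jt_k\,u^{-21-4j}.
\]
On $\{\tau>0\}$ let $\nu$ be the integer with $t_{\nu-1}<\tau\le t_\nu$, and on $\{\tau=0\}$ put $H_{j,\nu}=0$. Since $\Lambda[0,t]\to0$ almost surely as $t\downarrow0$, the triangle inequality gives
\begin{equation}\label{chain}
\Lambda[0,\tau]\le\sqrt{u(1+\delta)\tau}\,\sum_{j\ge0}u^{-2j}+\sum_{j\ge0}H_{j,\nu}.
\end{equation}
The event $\{\nu=k\}$ is contained in $\{\tau>\delta^{j+1}t_k\}$, which is independent of $H_{j,k}$. Also $\sum_kst_k1_{\{st_k<\tau\}}\le2\tau/\delta$ for every $s>0$. Therefore
\[
\E H_{j,\nu}^2\le u^{-21-4j}\sum_k\delta^jt_k\,\Pb(\tau>\delta^{j+1}t_k)\le2\delta^{-2}u^{-21-4j}\,\E\tau=2u^{-5-4j}\,\E\tau .
\]
Taking $L^2$ norms in (\ref{chain}) we get $\|\Lambda[0,\tau]\|_2\le(1+Cu^{-2})\sqrt{u\,\E\tau}$.
\end{proof}

\begin{theorem}\label{thM}
The best constant in L\'epingle's inequality (\ref{lep}) satisfies (\ref{best}), and
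\[
\mathcal C_2(N)=2\ln\ln N+3\ln\ln\ln N-\ln\pi+o(1)\quad\text{as }N\to\infty .
\]
\end{theorem}

\begin{proof}
After the embedding, the left side of (\ref{lep}) is at most $\E\Lambda[0,\tau_N]^2$, with the first choice of $\Lambda$ for $p>2$ and the second for $p=2$. So the best constant is at most $u+C/u$ for every $u$ admissible in Lemma \ref{lemStop}.

Let $p=2$ and $c^{-2}=N\ln N$. Then $\Lambda[0,1]^2\le QTV_0^c[0,1]+Nc^2$. Take
\[
u=\E\,QTV_0^c[0,1]+Nc^2 .
\]
By (\ref{mean}), $u=\kappa(N)+o(1)$ and $\E(\Lambda[0,1]^2-u)_+^2\le C/\ln N\le u^{-20}$ for large $N$. Hence $\mathcal C_2(N)\le\kappa(N)+o(1)$. The simple random walk gives the opposite inequality, by Theorem \ref{thRW}(a).

Let $p>2$ and $u=v_p$. Here $\Lambda[0,1]^2=PV_p^{2/p}\le\max\{PV_p,1\}$. By Theorem \ref{thPV}, for $p$ close to $2$,
\[
\E(\Lambda[0,1]^2-u)_+^2\le\operatorname{Var}PV_p\le u^{-20}.
\]
Hence $\mathcal C_p\le v_p+o(1)$. For the opposite inequality, apply (\ref{lep}) to the martingales $(B_{i2^{-j}})_{0\le i\le2^j}$ and let $j\to\infty$. By monotone convergence and Theorem \ref{thPV},
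\[
\mathcal C_p\ge\E PV_p^{2/p}\ge v_p^{2/p-1}\,\E\min\{PV_p,v_p\}=v_p-o(1).
\]
Thus $\mathcal C_p=v_p+o(1)$, which is (\ref{best}).
\end{proof}

\end{document}
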